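\documentclass[10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\TP}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\aaa}{\underline{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Sec}{\operatorname{Sec}^1}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

\title{Tropical secant graphs without blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

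\begin{document}

\begin{abstract}
The tropicalization of the first secant variety of a projective monomial curve is encoded by a weighted graph, constructed by Cueto and Lin. We give a short proof of their theorem, multiplicities included. The ultrametric inequality takes the place of their resolution of singularities. It describes the tropicalized parameter space by a family of trees with all multiplicities equal to one, and a single push-forward then yields the graph and its weights.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In this paper, we derive the \emph{tropical secant graph} of a monomial curve from a family of trees, all given by one formula. Fix $n\geq 4$ and integers $0<i_1<\dots<i_n$ with greatest common divisor one. Let $C\subset\pr^n$ be the curve parameterized by $(1:t^{i_1}:\dots:t^{i_n})$, and let $\Sec(C)$ be the closure of the union of its secant lines. Ranestad computed the degree of this threefold in~\cite{Ra}. Cueto and Lin determined its whole tropicalization, from which its multidegree and Chow polytope can be recovered. Our goal is a simpler proof of their main result \cite[Theorem~1.1]{CL}. We recall their graph in Section~\ref{sec:graph}.

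\begin{theorem}[Cueto--Lin]\label{thm:main}
Let $L=\RR\langle\one,(0,i_1,\dots,i_n)\rangle\subset\RR^{n+1}$. The tropicalization of $\Sec(C)$ is the union of the four-dimensional cones $L+\RR_{\geq0}\langle u,u'\rangle$, where $uu'$ runs over the edges of the tropical secant graph. The multiplicity of a general point is the sum of the weights of the edges whose cones contain it.
\end{theorem}

The proof in~\cite{CL}, the only earlier one we know, writes the secant variety as the Hadamard product of a torus and a surface $Z$ parameterized by binomials. It computes the tropicalization of $Z$ by \emph{geometric tropicalization}~\cite{Cu,HKT}. This requires resolving an arrangement of plane curves by towers of blow-ups, while tracking valuations and intersection numbers. The result is then pushed forward with the formula of Sturmfels and Tevelev~\cite{ST}. The degree that enters this formula is found with the help of an irreducibility theorem for Schur polynomials.

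We keep the parameterization and the final push-forward of~\cite{CL}, and replace the other two steps. In Section~\ref{sec:trees}, we delete finitely many parallel lines from the parameter plane and use their equations as extra coordinates. After this change, the ultrametric inequality gives the tropical surface as a set. Moreover, each of its cones is mapped injectively by a birational monomial projection to a two-dimensional torus, which forces its multiplicity to be one. No compactification is needed. In Section~\ref{sec:secant}, we find the degree of the secant map by comparing tangent spaces, and we read off the weights. The only results from tropical geometry that we quote are the general Theorems~\ref{thm:FT} and~\ref{thm:ST}.

Several of the ideas come from earlier work. Dickenstein, Herrero and Mourrain~\cite{DHM} use Puiseux series in place of resolutions in tropical implicitization, mainly for generic coefficients. Dickenstein, Herrero and Tabera~\cite{DHT} describe, as a set, the tropical variety of polynomials with two double roots. They fix the ratio of the two roots and tropicalize the resulting linear space over a valued field, and we treat the two points of a secant in the same way. Our trees are tropical lines, as in~\cite{SS}, and adding units as coordinates to make a map monomial is a device from \cite[\S2]{ST}. Finally, our degree computation combines the classical proofs of Terracini's lemma and of the trisecant lemma; see~\cite{CC} for the general theory.

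\section{The tropical secant graph}
\label{sec:graph}

In this section, we define the graph that appears in Theorem~\ref{thm:main}. We index the coordinates of $\RR^{n+1}$ by the set $I=\{0,i_1,\dots,i_n\}$ and put $\ii=(k)_{k\in I}$, so that $L=\RR\langle\one,\ii\rangle$. For $i\in I$ and $S\subseteq I$, set
\[
D_i=e_i,\qquad E_i=\big(\min\{i,k\}\big)_{k\in I},\qquad F_S=\sum_{k\in S}e_k,\qquad g(S)=\gcd(k-l : k,l\in S).
\]
Thus $g(S)=0$ exactly when $|S|\leq1$. We write $i^+$ for the successor of $i$ in $I$. We put $I_{<i}=\{k\in I:k<i\}$, and similarly for the other inequalities. A \emph{class modulo $r$}, for an integer $r\geq1$, is a set of the form $I\cap(i+r\ZZ)$ with $i\in I$.

\begin{definition}[{\cite[Definition~5.6]{CL}}]\label{def:graph}
The \emph{tropical secant graph} has as nodes the vectors $D_i$ for $i\in I$, the vectors $E_i$ for $i\in I\smallsetminus\{0,i_n\}$, and the vectors $F_{\aaa}$ for all classes $\aaa$ with $2\leq|\aaa|\leq n$. Its edges and their weights are:
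\begin{enumerate}
\item $E_iE_{i^+}$, for $0<i<i^+<i_n$, with weight $g(I_{\leq i})\,g(I_{>i})$;
\item $E_iD_i$, for $0<i<i_n$, with weight $\gcd\big(g(I_{<i})\,g(I_{\geq i}),\ g(I_{\leq i})\,g(I_{>i})\big)$;
\item $F_{\aaa}D_i$, for $i\in\aaa$, with weight $\frac12\sum_r\varphi(r)\cdot\gcd\big(g(\aaa\smallsetminus\{i\}),\ g(I\smallsetminus\aaa)\big)$.
\end{enumerate}
In (3), $\varphi$ is Euler's function, and we sum over all $r$ such that $\aaa$ is a class modulo $r$.
\end{definition}

Since $n\geq4$, one of the sets $I_{<i}$, $I_{>i}$ has at least two elements, and so does one of the sets $\aaa\smallsetminus\{i\}$, $I\smallsetminus\aaa$. Hence all the weights are positive.

\begin{remark}\label{rm:conventions}
Cones over different edges may overlap, and then their weights add, as they do in~\cite{CL}. In particular, $E_{i_1}=i_1F_{I\smallsetminus\{0\}}$ and $E_{i_{n-1}}\equiv(i_n-i_{n-1})F_{I\smallsetminus\{i_n\}}$ modulo $L$. Merging the corresponding nodes and edges, as in \cite[Remark~5.7]{CL}, therefore does not change Theorem~\ref{thm:main}.

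In the arXiv version of \cite[Definition~5.6]{CL}, the weight of $E_{i_j}D_{i_j}$ is printed with $\gcd(i_{j+1},\dots,i_n)$ in place of $g(I_{>i_j})$. This is a misprint. The formula in (2) is the one obtained in the proof there and used in \cite[Example~6.2]{CL}.
\end{remark}

\begin{example}
Take $I=\{0,30,45,55,78\}$, the running example of~\cite{CL}. The edge $E_{55}D_{55}$ has weight $\gcd(15\cdot23,\,5\cdot0)=345$, whereas the misprinted formula gives $15$. The set $\aaa=\{0,30,45,55\}$ is a class only modulo $5$, so $F_{\aaa}D_{55}$ has weight $\frac12\cdot4\cdot15=30$. These two edges define the same cone, with total weight $375$, in agreement with \cite[Example~6.2]{CL}.
\end{example}

\section{A family of trees gives a tropical surface}
\label{sec:trees}

In this section, we tropicalize the space of parameters of the secant variety, up to a torus factor. We start with the two general results that we need.

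Let $V$ be an irreducible closed subvariety of the torus $\TP^M=(\CC^*)^M$, with ideal $J$. Its \emph{tropicalization} is $\cT V=\{w\in\RR^M:1\notin\operatorname{in}_w(J)\}$, where initial forms collect the terms of least weight. A point $w\in\cT V$ is \emph{regular} if $\cT V$ agrees near $w$ with a linear space $\mathbb{L}_w$. Its \emph{multiplicity} $m_w$ is the sum of the multiplicities of the minimal primes of $\operatorname{in}_w(J)$. This is a locally constant function of the regular point $w$, so it is determined by its values at \emph{general} points, meaning points outside a finite union of cones of smaller dimension. We identify $\Sec(C)$ with the intersection of its affine cone and $\TP^{n+1}$. We write $K$ for the field of complex Puiseux series in $\varepsilon$, and $\val$ for its valuation.

\begin{theorem}[\cite{BG,EKL}; see {\cite[Chapter~3]{MS}}]\label{thm:FT}
The set $\cT V$ is the closure of $\val(V(K))$. It is the support of a rational polyhedral fan of pure dimension $\dim V$.
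\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{ST}}]\label{thm:ST}
Let $\alpha\colon\TP^M\to\TP^N$ be a monomial map with exponent matrix $A$, and let $Y$ be the closure of $\alpha(V)$. Suppose that $V\to Y$ is generically finite of degree $\delta$. Then $\cT Y=A(\cT V)$, and a general point $w\in\cT Y$ satisfies
\begin{equation}\label{eq:ST}
\delta\, m_w=\sum_{z\in\cT V,\ Az=w} m_z\cdot\big[\,\mathbb{L}_w\cap\ZZ^N : A(\mathbb{L}_z\cap\ZZ^M)\,\big].
\end{equation}
\end{theorem}

We now define our surface. Let $P\subset\pr^1$ consist of $0$, $\infty$ and the roots of unity of order at most $i_n$. It contains the zeros and poles of $\omega^k-\omega^i$ for all $k\neq i$ in $I$. Let $U$ be the set of points $(\omega,\lambda)\in\CC^2$ at which none of the functions
\begin{equation}\label{eq:coords}
\omega-q\quad(q\in P\smallsetminus\{\infty\}),\qquad\qquad \omega^k-\lambda\quad(k\in I)
\end{equation}
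vanishes. These functions include $\omega$ and $1-\lambda$, so they embed $U$ as a closed subvariety of a torus. We write points of $\cT U$ in two blocks, following~\eqref{eq:coords}.

For $p\in P$, let $\pi_p$ be the local coordinate $\omega-p$, or $1/\omega$ if $p=\infty$. Let $\nu_p=(\ord_p(\omega-q))_q$ list the orders of vanishing at $p$ of the functions in the first block. Thus $\nu_p$ is a standard basis vector for $p\neq\infty$, and $\nu_\infty=(-1,\dots,-1)$. For $i,k\in I$ and $y\in\RR$, put
\[
d_p(i,k)=\ord_p(\omega^k-\omega^i),\qquad\qquad \rho_{p,i}(y)=\big(\min\{y,\,d_p(i,k)\}\big)_{k\in I}.
\]
Here $d_p(i,i)=\infty$, so the $i$-th coordinate of $\rho_{p,i}(y)$ is $y$.

\begin{definition}
The \emph{tree} $\Gamma_p\subset\RR^{n+1}$ is the union of the paths $\rho_{p,i}(\RR)$ for $i\in I$.
\end{definition}

Let us list the edges of these trees. For $k\neq i$, we have $d_0(i,k)=\min\{i,k\}$ and $d_\infty(i,k)=-\max\{i,k\}$. If $\zeta\in P$ is a root of unity of order $r$, then $d_\zeta(i,k)$ is $1$ when $k\equiv i\pmod r$, and $0$ otherwise. Put
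\[
h_i=\big(-\max\{i,k\}\big)_{k\in I}=E_i-\ii-i\,\one .
\]
As $y$ increases, the path $\rho_{p,i}$ arrives along a ray with direction $\one$, passes through the nodes
\[
E_0,E_{i_1},\dots,E_i\quad(p=0),\qquad h_{i_n},h_{i_{n-1}},\dots,h_i\quad(p=\infty),\qquad 0,F_{\aaa}\quad(p=\zeta),
\]
and leaves along a ray with direction $D_i$. Here $\aaa$ is the class of $i$ modulo $r$. So each tree consists of one \emph{incoming ray}, with direction $v=\one$, and the edges in the following table. For every edge we record one endpoint $u$ and a primitive direction vector $v$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|ccc}
\text{tree} & \text{segments} & u & v & \text{outgoing rays} & u & v\\ \hline
\Gamma_0 & [E_i,E_{i^+}] & E_i & F_{I_{>i}} & E_i+\RR_{\geq0}D_i & E_i & D_i\\
\Gamma_\infty & [h_i,h_{i^+}] & h_i & F_{I_{\leq i}} & h_i+\RR_{\geq0}D_i & h_i & D_i\\
\Gamma_\zeta & [0,F_{\aaa}] & 0 & F_{\aaa} & F_{\aaa}+\RR_{\geq0}D_i\ \ (i\in\aaa) & F_{\aaa} & D_i
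\end{array}
\]
Two edges of the same tree are parallel only when they are consecutive pieces of one path. Hence no two of them overlap.

\begin{theorem}\label{thm:surface}
The tropical surface $\cT U$ is the union of the cones
\[
\sigma_{p,\tau}=\overline{\RR_{>0}\cdot(\{\nu_p\}\times\tau)},\qquad p\in P,\quad \tau\text{ an edge of }\Gamma_p.
\]
A general point of $\cT U$ lies in exactly one of these cones and has multiplicity one. The lattice of integer points in the span of $\sigma_{p,\tau}$ has basis $(\nu_p,u)$, $(0,v)$.
\end{theorem}

\begin{proof}
Let $(\omega,\lambda)\in U(K)$. If $\omega$ specializes at $\varepsilon=0$ to a point $p\in P$, put $x=\val\pi_p(\omega)>0$. Otherwise, put $x=0$ and take any $p\in P$. In both cases, $\val f(\omega)=x\ord_pf$ for every nonzero rational function $f$ whose zeros and poles lie in $P$. In particular, the first block has valuation $x\nu_p$. Now choose $i\in I$ so that $y=\val(\omega^i-\lambda)$ is as large as possible. From $\omega^k-\lambda=(\omega^i-\lambda)+(\omega^k-\omega^i)$ we get
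\begin{equation}\label{eq:ultra}
\val(\omega^k-\lambda)=\min\{y,\ x\,d_p(i,k)\}\qquad\text{for all }k\neq i.
\end{equation}
Indeed, a cancellation of leading terms would make the left side larger than $y$. So the valuation of our point is $x\cdot(\nu_p,\rho_{p,i}(y/x))$ when $x>0$. When $x=0$, it is the limit of this expression as $x$ decreases to $0$. Either way, it lies in one of the cones.

Conversely, fix $p$, $i$ and rational numbers $x>0$ and $y$. Define $(\omega,\lambda)$ by $\pi_p(\omega)=\varepsilon^x$ and $\omega^i-\lambda=c\,\varepsilon^y$. For all but finitely many $c\in\CC^*$ no leading terms cancel, so this point lies in $U(K)$ and satisfies~\eqref{eq:ultra}. The valuations of these points are dense in the cones, and Theorem~\ref{thm:FT} gives the first claim.

The vectors $\nu_p$ span distinct rays and the edges of a tree do not overlap, so a general point lies in a single cone. The claim about the lattice holds because $u$ is integral and $\nu_p$ and $v$ are primitive.

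Finally, let $z$ be a general point of $\sigma_{p,\tau}$, and choose a path $\rho_{p,i}$ containing $\tau$. The map
\[
(\pi_p,\ \omega^i-\lambda)\colon U\longrightarrow\TP^2
\]
is birational, and it is monomial in the coordinates~\eqref{eq:coords}. Its matrix $A$ sends $(\nu_p,u)$ to $(1,u_i)$ and $(0,v)$ to $(0,1)$. Hence $w=Az$ is a general point of $\cT\TP^2=\RR^2$. The left side of~\eqref{eq:ST} equals $1$, and the right side is at least $m_z$. Therefore $m_z=1$.
\end{proof}

\section{The trees under the secant map}
\label{sec:secant}

In this section, we push the trees forward and prove Theorem~\ref{thm:main}. Put $\gamma(t)=(t^k)_{k\in I}$. The affine cone over the secant variety is parameterized by the \emph{secant map}
\[
\Phi\colon\TP^4\to\CC^{n+1},\qquad \Phi(a,b,s,t)=a\gamma(s)+b\gamma(t).
\]
To apply~\eqref{eq:ST}, we need its degree and some lattice indices. We begin with the degree.

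\begin{proposition}\label{pr:degree}
The map $\Phi$ is generically finite of degree two onto its image.
\end{proposition}

\begin{proof}
The image of the differential of $\Phi$ is the span $W(s,t)=\langle\gamma(s),\gamma(t),\gamma'(s),\gamma'(t)\rangle$. By Descartes' rule of signs, a nonzero real polynomial with at most four terms cannot have two positive double roots. So these four vectors are independent for distinct positive $s$ and $t$, and $\Phi$ is generically finite.

A general fiber contains, with each point $(a,b,s,t)$, the distinct point $(b,a,t,s)$. Let $(\tilde a,\tilde b,\tilde s,\tilde t)$ be any point of the same fiber. By generic smoothness, $\Phi$ is a local biholomorphism onto $\Sec(C)$ at all these points. We may therefore view $\tilde a,\tilde b,\tilde s,\tilde t$ as holomorphic functions of $(a,b,s,t)$ on a small polydisc, satisfying
\begin{equation}\label{eq:two}
a\gamma(s)+b\gamma(t)=\tilde a\gamma(\tilde s)+\tilde b\gamma(\tilde t).
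\end{equation}
Both $W(s,t)$ and $W(\tilde s,\tilde t)$ equal the tangent space of $\Sec(C)$ at this point, so $\gamma(\tilde s)$ and $\gamma(\tilde t)$ lie in $W(s,t)$. Since $n\geq4$, this space lies in a hyperplane, and a hyperplane contains $\gamma(z)$ for only finitely many $z\in\CC$. By continuity, $\tilde s$ and $\tilde t$ do not depend on $a$ and $b$. Varying $a$ and $b$ in~\eqref{eq:two}, we find that the plane $\Pi=\langle\gamma(s),\gamma(t)\rangle$ equals $\langle\gamma(\tilde s),\gamma(\tilde t)\rangle$.

Write $\gamma(\tilde s)=\xi\gamma(s)+\eta\gamma(t)$ with $\xi,\eta$ holomorphic. Differentiating, we obtain
\[
\frac{\partial\tilde s}{\partial s}\,\gamma'(\tilde s)\equiv\xi\,\gamma'(s),\qquad
\frac{\partial\tilde s}{\partial t}\,\gamma'(\tilde s)\equiv\eta\,\gamma'(t)\pmod{\Pi}.
\]
As $\gamma'(s)$ and $\gamma'(t)$ are independent modulo $\Pi$, this forces $\xi\eta=0$. So $\gamma(\tilde s)$ is proportional to $\gamma(s)$ or to $\gamma(t)$. Since $0\in I$ and the exponents are coprime, $\tilde s\in\{s,t\}$. Likewise $\tilde t\in\{s,t\}$. Now~\eqref{eq:two} shows that $(\tilde a,\tilde b,\tilde s,\tilde t)$ is either $(a,b,s,t)$ or $(b,a,t,s)$.
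\end{proof}

Next, we compute the indices, by the same kind of row reduction as in \cite[\S5]{CL}. For $u,v\in\ZZ^{n+1}$, let $\Delta(u,v)$ be the gcd of the $4\times4$ minors of the matrix with rows $\one,\ii,u,v$. It is zero if these rows are dependent, and otherwise it is the index of $\ZZ\langle\one,\ii,u,v\rangle$ in its saturation. It is unchanged by invertible integer row operations.

\begin{lemma}\label{lm:index}
For $i$ and $\aaa$ as in the corresponding items of Definition~\ref{def:graph}, we have:
\begin{enumerate}
\item $\Delta(E_i,F_{I_{>i}})=g(I_{\leq i})\,g(I_{>i})$;
\item $\Delta(E_i,D_i)=\gcd\big(g(I_{<i})\,g(I_{\geq i}),\ g(I_{\leq i})\,g(I_{>i})\big)$;
\item $\Delta(F_{\aaa},D_i)=\gcd\big(g(\aaa\smallsetminus\{i\}),\ g(I\smallsetminus\aaa)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $v=F_{I_{>i}}$, and use the rows $\one-v$, $E_i-iv$, $v$ and $\ii-E_i+iv$. The columns become $(1,k,0,0)$ for $k\leq i$ and $(0,0,1,l)$ for $l>i$. The nonzero maximal minors are $\pm(k-k')(l-l')$.

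(2) Expanding along the row $D_i$ removes this row and the column $i$. With the rows $\one$, $E_i-i\one$ and $\ii-E_i$, the remaining columns are $(1,k-i,0)$ for $k<i$ and $(1,0,l-i)$ for $l>i$. The nonzero maximal minors are $\pm(k-k')(l-i)$ and $\pm(k-i)(l-l')$.

(3) Expand along $D_i$ again. With the rows $F_{\aaa}$, $\one-F_{\aaa}$ and $\ii$, the remaining columns are $(1,0,k)$ for $k\in\aaa\smallsetminus\{i\}$ and $(0,1,l)$ for $l\in I\smallsetminus\aaa$. Both kinds occur, so the nonzero maximal minors are $\pm(k-k')$ and $\pm(l-l')$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $V=\TP^2\times U$, with coordinates $(c,s)$ on the first factor. Its ideal is generated by that of $U$. By Theorem~\ref{thm:surface}, $\cT V$ consists of the cones $\RR^2\times\sigma_{p,\tau}$, each with multiplicity one. The map
\[
\alpha(c,s,\omega,\lambda)=\big(c\,s^k(\omega^k-\lambda)\big)_{k\in I}=\Phi(-c\lambda,\,c,\,s,\,s\omega)
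\]
is monomial in $c$, $s$ and the coordinates~\eqref{eq:coords}. It differs from $\Phi$ by a birational change of variables. So its image is dense in $\Sec(C)$, and it has degree two by Proposition~\ref{pr:degree}.

The matrix $A$ of $\alpha$ sends the standard basis of $\RR^2$ to $\one$ and $\ii$. It kills the first block of~\eqref{eq:coords} and is the identity on the second. Hence it maps $\RR^2\times\sigma_{p,\tau}$ onto the cone $L+\overline{\RR_{>0}\,\tau}$, and it maps the associated lattice onto $\ZZ\langle\one,\ii,u,v\rangle$. By Theorem~\ref{thm:ST}, $\cT\Sec(C)$ is the union of these cones, and each of them adds $\frac12\Delta(u,v)$ to the multiplicity of the general points it contains.

Since $\cT\Sec(C)$ has pure dimension four, we may discard the edges with $\Delta(u,v)=0$. This removes the incoming rays and the rays $F_{\{i\}}+\RR_{\geq0}D_i$. It also removes every edge with an endpoint among
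\[
0=E_0,\qquad E_{i_n}=\ii,\qquad h_0=-\ii,\qquad h_{i_n}=-i_n\one,\qquad F_I=\one,
\]
because these vectors lie in $L$.

The remaining edges of $\Gamma_0$ give the cones over the edges of types (1) and (2) in Definition~\ref{def:graph}. Those of $\Gamma_\infty$ give the same cones with the same values of $\Delta$, because $h_i\equiv E_i$ and $F_{I_{\leq i}}\equiv-F_{I_{>i}}$ modulo $\ZZ\langle\one,\ii\rangle$. The two halves add up to the required weights, by parts (1) and (2) of Lemma~\ref{lm:index}.

The remaining edges of the trees $\Gamma_\zeta$ are the rays $F_{\aaa}+\RR_{\geq0}D_i$ with $i\in\aaa$ and $2\leq|\aaa|\leq n$. They give the cones over the edges of type (3). Such a ray occurs once for each $\zeta\in P$ such that $\aaa$ is a class modulo the order of $\zeta$. If $\aaa$ is a class modulo $r$, then $r\leq i_n$ because $|\aaa|\geq2$, so all $\varphi(r)$ roots of unity of order $r$ lie in $P$. The total contribution is thus $\frac12\sum_r\varphi(r)\,\Delta(F_{\aaa},D_i)$, which is the required weight by part (3) of Lemma~\ref{lm:index}.

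In all three cases $\Delta$ is positive, so all these cones have dimension four.
\end{proof}

\begin{remark}
The same argument, without the factor $\TP^2$, tropicalizes the surface $Z$ of~\cite{CL}, which is parameterized by $(\omega^k-\lambda)_{k\in I}$. The map $U\to Z$ is birational, so each edge $\tau$ contributes the cone $\overline{\RR_{>0}\,\tau}$, weighted by the gcd of the $2\times2$ minors of the matrix with rows $u$ and $v$. The trees $\Gamma_0$, $\Gamma_\infty$ and $\Gamma_\zeta$ account for the two caterpillars and the stars of the \emph{master graph}, which arise in~\cite{CL} as resolution diagrams.
\end{remark}

\end{document}
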